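\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\MCG}{\mathcal{MCG}^{\pm}}
\newcommand{\Cur}{\mathcal C}
\newcommand{\PC}{\mathbb P\mathcal C}
\newcommand{\PCf}{\mathbb P\mathcal C_{\mathrm{fill}}}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dsym}{\mathrm d_{\mathrm{sym}}}
\newcommand{\dth}{\mathrm d_{\mathrm{Th}}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\supp}{supp}
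\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\ev}{ev}

\title[Local rigidity of the space of geodesic currents]{Local rigidity of the space of geodesic currents with the Thurston metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every surjective self-map of the space of geodesic currents on a closed surface which preserves the intersection form is induced by a homeomorphism of the surface. This answers a question of Jyothis. We deduce a local version of Royden's theorem for projective filling currents with the extended Thurston metric, symmetric or asymmetric: every isometry between connected open sets comes from a homeomorphism of the underlying surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $S$ and $S'$ are closed connected oriented surfaces of genus at least two. We write $\MCG(S)$ for the extended mapping class group of $S$, and $\Cur(S)$ for the cone of geodesic currents with Bonahon's intersection form $i$.

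Royden \cite{Royden} showed that the isometries of the Teichm\"uller metric are mapping classes. For the Thurston metric \cite{Thurston}, the corresponding \emph{global rigidity} is due to Walsh \cite{Walsh14}. The \emph{infinitesimal} and \emph{local rigidity} of that metric were established by Dumas--Lenzhen--Rafi--Tao \cite{DLRT} for the punctured torus, and by Pan \cite{Pan} and Huang--Ohshika--Papadopoulos \cite{HOP} in general. These results fit Ivanov's \emph{meta-conjecture} \cite{Ivanov06}, which predicts that a sufficiently rich structure naturally attached to $S$ has no symmetries other than mapping classes.

The cone $\Cur(S)$ contains Teichm\"uller space, the measured laminations and all closed curves \cite{Bonahon88}, as well as the negatively curved metrics \cite{Otal}. Ohshika--Papadopoulos \cite{OP} proved that a homeomorphism of the space of measured laminations which preserves $i$ is a mapping class. Jyothis \cite{Jyothis} gave another proof and took up the meta-conjecture for $\Cur(S)$. She showed that a homeomorphism of $\Cur(S)$ preserving $i$ is linear and agrees with a mapping class on measured laminations, and she asked whether the two agree everywhere. The difficulty is that simple curves do not separate currents. Distinct closed curves can have the same intersection number with every simple curve \cite{Leininger,PX}, and in addition the same self-intersection number \cite{Jyothis}.

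In this paper we settle this question, and use the answer to determine the local isometries of the Thurston metric on currents.

\subsection{The extended Thurston metric}
A current $\mu$ is \emph{filling} if $i(\mu,\lambda)>0$ for every current $\lambda\ne0$. Let $\PCf(S)$ be the space of filling currents up to scale. Sapir \cite{Sapir} showed that
\begin{equation}\label{eq:dsym}
\dsym(\mu,\nu)=\log\max_{\lambda\neq0}\frac{i(\nu,\lambda)}{i(\mu,\lambda)}
+\log\max_{\lambda\neq0}\frac{i(\mu,\lambda)}{i(\nu,\lambda)}
\end{equation}
is a proper metric on this infinite-dimensional space, and that it extends the symmetrized Thurston metric. Jyothis and Mart\'inez-Granado \cite{JMG} studied the asymmetric extension
\[
\dth(\mu,\nu)=\log\left(\frac{\ent(\nu)}{\ent(\mu)}\,\max_{\lambda\neq0}\frac{i(\nu,\lambda)}{i(\mu,\lambda)}\right),
\]
where $\ent(\mu)$ is the exponential growth rate of the number of closed curves $\gamma$ with $i(\mu,\gamma)\le T$. Both metrics are invariant under $\MCG(S)$, and
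\begin{equation}\label{eq:sum}
\dsym(\mu,\nu)=\dth(\mu,\nu)+\dth(\nu,\mu).
\end{equation}
To our knowledge, the strongest rigidity result for these spaces has been the following.

\begin{theorem}[\cite{JMG}, Theorem 1.2]\label{thm:JMG}
If $S$ and $S'$ have different genera, then $(\PCf(S),\dth)$ and $(\PCf(S'),\dth)$ are not isometric.
\end{theorem}

The first question below is the one raised in \cite[\S1.2]{Jyothis}. The second is the counterpart for currents of the local rigidity problem solved in \cite{Pan}.

\begin{question}\label{q}
\begin{enumerate}
\item Is every homeomorphism of $\Cur(S)$ that preserves $i$ induced by a mapping class?
\item Is every isometry of $\PCf(S)$, even a locally defined one, induced by a mapping class?
\end{enumerate}
\end{question}

\subsection{Main results}
Both parts of Question \ref{q} have a positive answer. An isometry will produce two maps of currents rather than one, so we state the basic result for pairs. No continuity is assumed.

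\begin{theorem}\label{thm:pair}
Let $A,B:\Cur(S)\to\Cur(S')$ be surjective maps such that
\begin{equation}\label{eq:pair}
i(A\mu,B\nu)=i(\mu,\nu)\qquad\text{for all }\mu,\nu\in\Cur(S).
\end{equation}
Then there are a homeomorphism $\phi:S\to S'$ and a constant $c>0$ such that $A=c\,\phi_*$ and $B=c^{-1}\phi_*$.
\end{theorem}

\begin{theorem}[Automorphism rigidity]\label{thm:aut}
The surjective self-maps of $\Cur(S)$ which preserve $i$ form a group, and the natural map from $\MCG(S)$ to this group is an isomorphism.
\end{theorem}

In the next three statements, $\mathrm d$ is either $\dsym$ or $\dth$.

\begin{theorem}[Local rigidity]\label{thm:local}
Let $U\subset\PCf(S)$ and $U'\subset\PCf(S')$ be nonempty open sets, with $U$ connected. Every surjective isometry $(U,\mathrm d)\to(U',\mathrm d)$ is induced by a homeomorphism $S\to S'$.
\end{theorem}

\begin{theorem}[Global rigidity]\label{thm:global}
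The natural map $\MCG(S)\to\Isom(\PCf(S),\mathrm d)$ is an isomorphism.
\end{theorem}

\begin{theorem}[Topological rigidity]\label{thm:top}
If a nonempty open subset of $(\PCf(S),\mathrm d)$ is isometric to an open subset of $(\PCf(S'),\mathrm d)$, then $S$ and $S'$ have the same genus.
\end{theorem}

\begin{remark}
\begin{itemize}
\item Theorem \ref{thm:top} extends Theorem \ref{thm:JMG} to the symmetric metric and to arbitrarily small open sets.
\item Genus two is not an exception in Theorems \ref{thm:aut} and \ref{thm:global}. The hyperelliptic involution acts trivially on Teichm\"uller space, but not on currents.
\item Invariance of domain is not available here, so the openness of $U'$ is a hypothesis. We make no claim about isometric embeddings whose image is not open.
\end{itemize}
\end{remark}

\subsection{Idea of proof}
We follow the scheme of Pan \cite{Pan}. There the flat pieces of the Thurston norm single out the length functions of curves, and additivity then removes the unknown scale factors. We show that any two closed geodesics, simple or not, define a flat piece of $\dsym$ with nonempty interior (Proposition \ref{prop:flat}). This is a form of the locking of periodic maximizing measures in ergodic optimization \cite{YH,Bousch}. Additivity of $i$ then turns a local isometry into a pair $(A,B)$ as in Theorem \ref{thm:pair} (Proposition \ref{prop:linear}). The alternative which arises in this step resembles the one between gauge-preserving and gauge-reversing maps in Hilbert geometry \cite{Walsh18}.

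As in \cite{Pan,Jyothis}, the curve complex reduces Theorem \ref{thm:pair} to the case where $A$ and $B$ fix all simple curves. The main new step is an induction which enlarges the set of fixed curves. By a cross-ratio formula going back to Otal \cite{Otal}, fixed curves yield sets of geodesics whose mass is preserved by $A$ and $B$. These masses characterize some more complicated curves among currents, so those curves are fixed too. We run the induction relative to a separating curve, first on the complexity of the complementary arcs and then on the number of crossings.

\section{Preliminaries}

\subsection{Geodesic currents}
Fix a hyperbolic structure $X=\HH/\Gamma$ on $S$. A \emph{current} is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\HH$. Its \emph{leaves} are the geodesics in its support. The cone $\Cur=\Cur(S)$ has the weak-$*$ topology, and $\PC$ is its projectivization. A primitive closed geodesic is identified with the counting measure on its lifts, and a nontrivial element of $\Gamma$ with the corresponding multiple of such a current. The number $i(\mu,\nu)$ is the $\mu\times\nu$-mass of the set of ordered pairs of crossing geodesics, modulo $\Gamma$. It vanishes exactly when no leaf of $\mu$ crosses a leaf of $\nu$.

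\begin{theorem}[\cite{Bonahon86,Bonahon88}]
The form $i$ is continuous, symmetric and bilinear. The space $\PC$ is compact and metrizable, and closed geodesics are dense in it.
\end{theorem}

\begin{theorem}[\cite{Otal}]\label{thm:otal}
A current is determined by its intersection numbers with closed curves. Every negatively curved Riemannian metric on $S$ has a non-atomic Liouville current $L$, and $i(L,\gamma)$ is the length of the geodesic homotopic to $\gamma$ in that metric.
\end{theorem}

It follows that $\PCf$ is open in $\PC$, that $\dsym$ induces the weak-$*$ topology, and that $\{\lambda:i(\mu,\lambda)\le1\}$ is compact when $\mu$ is filling. Let $L_X$ be the Liouville current of $X$. We identify $\PC$ with the compact convex set $\{i(L_X,\cdot)=1\}$, whose topology has a basis of convex open sets. For $U\subset\PC$, we write $\widehat U\subset\Cur\setminus\{0\}$ for the cone over $U$.

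Currents correspond to finite flip-invariant measures invariant under the geodesic flow. Hence every nonempty closed invariant set of geodesics carries a nonzero current. Also, almost every leaf of a current is recurrent in both directions, and the atoms of a current are lifts of closed geodesics.

\begin{lemma}\label{lem:nonatomic}
Non-atomic currents are dense in $\Cur$.
\end{lemma}
\begin{proof}
For a closed geodesic $\gamma$ and $n\ge1$, the set $\{\mu\in\PC:\mu\ge\gamma/n\}$ is closed and contains at most one closed geodesic. So it is nowhere dense, and Baire's theorem applies.
\end{proof}

Let $V=V(S)=\Cur-\Cur$ be the space of signed currents. Its symmetric algebra $\mathrm{Sym}\,V$ is a unique factorization domain in which the nonzero elements of $V$ are prime. We regard elements of $\mathrm{Sym}\,V$ as functions on $\Cur$ through $\lambda\mapsto i(\cdot,\lambda)$.

\begin{lemma}\label{lem:identity}
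An element of $\mathrm{Sym}\,V$ which vanishes on a nonempty open subset of $\Cur$ is zero.
\end{lemma}
\begin{proof}
Its restriction to a segment is a polynomial, so it vanishes on $\Cur$. Write it as a polynomial in linearly independent $\lambda_1,\dots,\lambda_n\in V$. By Theorem \ref{thm:otal}, the image of $\Cur$ under $(i(\cdot,\lambda_j))_j$ spans $\R^n$. This image is a convex cone, so it has interior.
\end{proof}

A map of cones is \emph{linear} if it is additive and positively homogeneous. The next lemma is the additivity argument of \cite[\S3]{Pan}.

\begin{lemma}\label{lem:scalar}
A linear map $T:\Cur\to\Cur$ which preserves each ray of a nonempty open set is multiplication by a positive constant.
\end{lemma}
\begin{proof}
Write $T\xi=\kappa(\xi)\xi$ on an open convex cone. For non-proportional $\xi,\xi'$ in this cone, additivity gives $\kappa(\xi)=\kappa(\xi+\xi')=\kappa(\xi')$. So $\kappa$ is constant. For any $\mu\in\Cur$, apply $T$ to $\xi+t\mu$ with $t>0$ small.
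\end{proof}

\subsection{Pseudo-distances}
For a geodesic $m$, let $H_m:\HH\to\{0,\frac12,1\}$ equal $0$ on one side of $m$, $\frac12$ on $m$, and $1$ on the other side. As in \cite{BIPP}, put
\[
d_\mu(p,q)=\int|H_m(p)-H_m(q)|\,d\mu(m).
\]
This is a $\Gamma$-invariant pseudo-distance, and it is additive along geodesics. If $p$ is on the axis of $\delta\in\Gamma$, then $d_\mu(p,\delta p)=i(\mu,\delta)$. We extend $d_\mu$ linearly to $\mu\in V$. For a geodesic segment $\sigma=[p,q]$ we write $d_\mu(\sigma)=d_\mu(p,q)$, and $|\sigma|$ for its hyperbolic length. A point is \emph{$\mu$-generic} if the geodesics through it form a $\mu$-null set.

\begin{lemma}\label{lem:continuity}
If $p$ and $q$ are $\mu$-generic, then $(\xi,p',q')\mapsto d_\xi(p',q')$ is continuous at $(\mu,p,q)$. If $\mu$ is non-atomic, then every point is $\mu$-generic. In that case $d_\mu$ is continuous, and $d_\xi\to d_\mu$ uniformly on segments of bounded length as $\xi\to\mu$.
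\end{lemma}
\begin{proof}
For $(p',q')$ near $(p,q)$, the integrands are bounded by $1$ and supported in a fixed compact set. Outside an arbitrarily small neighbourhood of the compact null set of geodesics through $p$ or $q$, they are locally constant and eventually independent of $(p',q')$. This gives continuity.

By recurrence, almost every geodesic through $p$ contains a second point of $\Gamma p$. There are only countably many such geodesics, which proves the second assertion. The last one follows because $\Gamma$ is cocompact.
\end{proof}

\subsection{Curve complex}
\begin{theorem}[\cite{Ivanov97,Luo}]\label{thm:ivanov}
A bijection between the simple closed curves of $S$ and those of $S'$ which preserves disjointness in both directions is induced by a homeomorphism. The only nontrivial mapping class fixing all simple closed curves is the hyperelliptic involution $\iota$ in genus two.
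\end{theorem}

\section{Linear maps preserving the intersection form}\label{sec:linear}

In this section $A$ and $B$ are as in Theorem \ref{thm:pair}. By \eqref{eq:pair}, surjectivity and Theorem \ref{thm:otal}, they are linear bijections.

\subsection{Simple closed curves}
For a set $P$ of currents, let $P^\perp$ be the set of currents having zero intersection with all members of $P$. The next lemma adapts the characterization used in \cite[\S3]{Jyothis}, which builds on \cite{BIPP}.

\begin{lemma}\label{lem:simple}
A current $\mu\ne0$ is a multiple of a simple closed curve if and only if $\mu^{\perp\perp}=\R_{\ge0}\,\mu$ and $\mu^\perp$ contains two linearly independent currents.
\end{lemma}
\begin{proof}
Let $\alpha$ be a simple closed geodesic. The closed geodesics disjoint from $\alpha$ fill its complement, so every other geodesic crosses $\alpha$ or one of them. Thus $\alpha$ has both properties.

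Conversely, let $\mu$ have both properties and put $G=\supp\mu$. For a set of geodesics, let $\perp$ denote the set of geodesics crossing none of its members. Then $\Lambda=G^\perp\cap G^{\perp\perp}$ is closed and invariant, and its members do not cross one another.

We claim that $\Lambda\neq\emptyset$. Let $G_0\subset G$ be a class of the equivalence relation generated by crossing, and let $K\subset\partial\HH$ be the closure of its set of endpoints. A geodesic with points of $K$ strictly on both sides crosses a member of $G_0$. Since $G^\perp\ne\emptyset$, we get $K\ne\partial\HH$. Let $m$ join the ends of a component of $\partial\HH\setminus K$. A geodesic crossing $m$ crosses a member of $G_0$ and has an endpoint outside $K$. So it lies neither in $G^\perp$ nor in $G$. Hence $m\in\Lambda$.

Every current carried by $\Lambda$ or by $G$ lies in $\mu^{\perp\perp}$. Therefore $\mu$ is a minimal measured lamination. Suppose it is not a closed curve, and let $F$ be the subsurface it fills. Its complementary regions in $F$ are ideal polygons and crowns. So a recurrent geodesic which meets the interior of $F$ without crossing $\mu$ is a leaf of $\mu$. If $F\ne S$, it follows that a boundary curve of $F$ lies in $\mu^{\perp\perp}$. If $F=S$, it follows that $\mu^\perp\subset\mu^{\perp\perp}$. Both conclusions contradict the hypotheses.
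\end{proof}

\begin{proposition}\label{prop:simple}
There are a homeomorphism $\phi:S\to S'$ and $c>0$ such that $A\alpha=c\,\phi(\alpha)$ and $B\alpha=c^{-1}\phi(\alpha)$ for every simple closed curve $\alpha$.
\end{proposition}
\begin{proof}
We have $B(\mu^\perp)=(A\mu)^\perp$ and $A(\mu^{\perp\perp})=(A\mu)^{\perp\perp}$, and likewise with $A$ and $B$ exchanged. By Lemma \ref{lem:simple}, $A\alpha=a_\alpha f(\alpha)$ and $B\alpha=b_\alpha g(\alpha)$, where $a_\alpha,b_\alpha>0$ and $f,g$ are bijections between the sets of simple closed curves.

Let $P$ be a pants decomposition. The simple curves in $P^\perp$ are the members of $P$. So the simple curves in $f(P)^\perp$ are those of $g(P)$, and vice versa. If two members of $g(P)$ crossed, twisting one about the other would give infinitely many simple curves in $f(P)^\perp$. Hence $g(P)\subset g(P)^\perp$, and so $g(P)=f(P)$. Each curve is the only common member of the pants decompositions containing it. Thus $f=g$.

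By Theorem \ref{thm:ivanov}, $f$ is induced by a homeomorphism. Now \eqref{eq:pair} gives $a_\alpha b_\beta=1$ whenever $\alpha$ crosses $\beta$. Any two simple curves are crossed by a third, so $a_\alpha$ and $b_\alpha$ are constant.
\end{proof}

The rest of this section proves the following statement.

\begin{theorem}\label{thm:kernel}
If $S=S'$ and both $A$ and $B$ fix every simple closed curve, then $A=B=\mathrm{id}$, or $S$ has genus two and $A=B=\iota_*$.
\end{theorem}

\subsection{Walls, arcs and strands}
Choose a simple closed geodesic $\eta$ which separates $X$ into a one-holed torus $\Sigma_-$ and a subsurface $\Sigma_+$, and orient it. The lifts of $\eta$ are called \emph{walls}, and their complementary components \emph{regions}. A wall $Y$ runs from $Y^-\in\partial\HH$ to $Y^+$. Regions and walls are the vertices and edges of a tree. A region has type $+$ or $-$ according to the subsurface it covers. Adjacent regions have opposite types, and $\Gamma$ preserves types.

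A \emph{chain of length $k$} is a sequence of $k+1$ walls forming a path without backtracking in this tree. Its first and last walls are said to be at \emph{distance} $k$. Distinct walls have no common endpoint and $\Gamma$ is torsion-free. Therefore
\begin{equation}\label{eq:free}
\text{only the identity of $\Gamma$ preserves an unordered pair of distinct walls.}
\end{equation}

Call a current \emph{transverse} if almost every leaf crosses infinitely many walls in both directions. For distinct walls $Y,Z$, let $w_\mu(Y,Z)$ be the $\mu$-mass of the geodesics crossing both. We call it the \emph{weight} of the pair. Let $s_\mu(Y,Z)$ be the mass of the geodesics separating $Y$ from $Z$. Both quantities are linear in $\mu$.

An \emph{arc} is a $\Gamma$-orbit of unordered pairs of walls at distance one. Equivalently, it is a homotopy class of essential proper arcs in $\Sigma_+$ or $\Sigma_-$. Two pairs of walls of the same region are \emph{linked} if the four walls are distinct and alternate in the cyclic order. For arcs $c,c'$, let $i(c,c')$ be the number of pairs in $c'$ linked with a given pair in $c$. The \emph{arcs of $\mu$} are those of positive weight. If $\mu$ is transverse, then
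\begin{equation}\label{eq:s}
s_\mu(c)=\sum_{c'}w_\mu(c')\,i(c,c'),\qquad
\sum_{c\subset\Sigma_+}w_\mu(c)=\sum_{c\subset\Sigma_-}w_\mu(c)=\tfrac12 i(\mu,\eta).
\end{equation}

Fix a wall $W$, with adjacent regions $R_\pm$. Let $h$ be the generator of its stabilizer which translates towards $W^+$. Let $\cY$ and $\cZ$ be the sets of walls of $R_-$ and $R_+$ other than $W$. We order both sets along $\partial\HH$, from $W^-$ to $W^+$. In this direction one meets $Z^+$ before $Z^-$, for every $Z\in\cY\cup\cZ$. We say that $Z$ is an \emph{end} of the arc containing $\{W,Z\}$. By \eqref{eq:free}, each arc has exactly two $h$-orbits of ends.

A \emph{strand} is an element of $\cY\times\cZ$. The \emph{strands of $\mu$} are those of positive weight. For transverse $\mu$, the total weight of the strands modulo $h$ is $i(\mu,\eta)$. Two strands $(Y,Z)$ and $(Y',Z')$ \emph{cross} if $Y<Y'$ and $Z>Z'$, or the reverse. If $\mu$ and $\nu$ are transverse and have no arc in common, then
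\begin{equation}\label{eq:intersection}
i(\mu,\nu)=\sum_{c,c'}w_\mu(c)w_\nu(c')\,i(c,c')
+\sum_{\sigma\bmod h}\ \sum_{\tau\text{ crossing }\sigma}w_\mu(\sigma)w_\nu(\tau).
\end{equation}
Indeed, a typical leaf of $\mu$ and a typical leaf of $\nu$ cross at most one common wall. If there is none, they cross exactly when they traverse a common region along linked pairs. If there is one, we may take it to be $W$, and they cross exactly when their strands do.

Let $(Y,Z)=(fW,gW)$ be a strand, with $f\in\Stab R_-$ and $g\in\Stab R_+$. The element $gh^pf^{-1}$ maps $Y$ to $Z$, and maps $R_-$ to the region beyond $Z$. So it represents a curve crossing $\eta$ twice, whose strands modulo $h$ are
\begin{equation}\label{eq:strands}
(fW,gW)\quad\text{and}\quad(h^pf^{-1}W,\,g^{-1}W).
\end{equation}
Every curve crossing $\eta$ twice arises in this way. It is primitive and has one arc on each side of $\eta$.

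\begin{lemma}\label{lem:recognition}
Let $\gamma$ be a primitive closed geodesic crossing $\eta$, and let $k\ge1$. Suppose that no two distinct lifts of $\gamma$ cross a common chain of length $k$. If $\mu$ is transverse and $w_\mu=w_\gamma$ on all pairs at distance $k+1$, then $\mu=\gamma$.

In particular, a curve crossing $\eta$ twice is determined among transverse currents by the weights of the strands.
\end{lemma}
\begin{proof}
Along almost every leaf of $\mu$, each chain of length $k+1$ is crossed by a lift of $\gamma$. Consecutive chains overlap in a chain of length $k$, so all these lifts coincide. Thus $\mu$ is a multiple of $\gamma$, and the weights give $\mu=\gamma$.

Suppose $i(\gamma,\eta)=2$. Pairs of consecutive walls along the axis of $\gamma$ which bound regions of the same type differ by a power of $\gamma$. By \eqref{eq:free}, no other element maps one such pair to another. So the hypothesis holds with $k=1$.
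\end{proof}

\subsection{From fixed curves to preserved masses}
From now on, $A$ and $B$ satisfy the hypothesis of Theorem \ref{thm:kernel}. A closed curve is \emph{fixed} if both maps fix it. Put
\[
\Theta=\{A\gamma-\gamma,\ B\gamma-\gamma\ :\ \gamma\text{ a primitive closed geodesic crossing }\eta\}.
\]
Our aim is to show that $\Theta=\{0\}$, possibly after composing with $\iota_*$. By \eqref{eq:pair},
\begin{equation}\label{eq:orthogonal}
i(\theta,\delta)=0\qquad\text{for all $\theta\in\Theta$ and all fixed curves $\delta$.}
\end{equation}
Linear bijections preserve extreme rays, so $A\gamma$ and $B\gamma$ are ergodic. They cross $\eta$ by \eqref{eq:orthogonal}. Hence they are transverse, and each $\theta\in\Theta$ is a difference of transverse currents.

Let $\mu$ be transverse. It gives no mass to the geodesics ending at an endpoint of a wall, and all but countably many points $o\in W$ are $\mu$-generic. Fix such a point. For disjoint intervals $I,J\subset\partial\HH$, let $I\times J$ be the set of geodesics joining them.

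\begin{lemma}\label{lem:limits}
\begin{enumerate}[(a)]
\item Let $g_1,\dots,g_k\in\Gamma\setminus\langle h\rangle$ and $\epsilon_1,\dots,\epsilon_k\in\{\pm1\}$, and put $\epsilon_0=\epsilon_k$. As $p\to+\infty$,
\[
i(\mu,\,g_1h^{2\epsilon_1p}\cdots g_kh^{2\epsilon_kp})-\sum_{j=1}^k d_\mu(h^{-\epsilon_{j-1}p}o,\ g_jh^{\epsilon_jp}o)\longrightarrow0 .
\]
\item Let $y_1,y_2,z_1,z_2\in\Gamma o$ converge to distinct endpoints of walls $p_1,p_2,q_1,q_2$, which occur in this cyclic order. Then
\[
d_\mu(y_1,z_1)+d_\mu(y_2,z_2)-d_\mu(y_1,z_2)-d_\mu(y_2,z_1)\longrightarrow2\mu\big((p_1,p_2)\times(q_1,q_2)\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The element is conjugate to $\delta=x_1\cdots x_k$, where $x_j=h^{\epsilon_{j-1}p}g_jh^{\epsilon_jp}$. Each $g_j$ moves $\{W^-,W^+\}$ off itself. So the attracting and repelling points of the cyclic conjugate of $\delta$ beginning with $x_j$ tend to $W^{\epsilon_{j-1}}$ and $W^{-\epsilon_{j-1}}$. Moreover $x_jo\to W^{\epsilon_{j-1}}$. Hence the axis of $\delta$ passes arbitrarily close to $o,x_1o,x_1x_2o,\dots,\delta o$, in this order. By Lemma \ref{lem:continuity}, $i(\mu,\delta)-\sum_jd_\mu(o,x_jo)\to0$.

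(b) The left side is the integral of $-2\,(H_m(y_1)-H_m(y_2))\,(H_m(z_1)-H_m(z_2))$. The integrand is supported on the geodesics meeting both $[y_1,y_2]$ and $[z_1,z_2]$, and these eventually lie in a fixed compact set. It converges almost everywhere to twice the indicator function of $(p_1,p_2)\times(q_1,q_2)$.
\end{proof}

\begin{lemma}\label{lem:s}
Let $\theta\in\Theta$. If $e\subset\Sigma_+$ and $e'\subset\Sigma_-$ are simple arcs, then $s_\theta(e)+s_\theta(e')=0$.
\end{lemma}
\begin{proof}
Join $e$ and $e'$ into a simple closed curve. Write it as $gf$, where $g\in\Stab R_+$, $f\in\Stab R_-$, $\{W,gW\}\in e$ and $\{W,fW\}\in e'$. The curves $\beta_p=gh^{2p}fh^{-2p}$ are its images under Dehn twists about $\eta$, so they are fixed.

Put $o_\pm=h^{\pm p}o$, so that $d_\mu(o_-,o_+)=2p\,i(\mu,\eta)$. Apply Lemma \ref{lem:limits}(a) to $\beta_p$ and $\beta_{-p}$. Then apply (b) to $(o_+,go_-,go_+,o_-)$ and to $(o_+,fo_-,fo_+,o_-)$. For every transverse $\mu$ we obtain
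\[
i(\mu,\beta_p)+i(\mu,\beta_{-p})-8p\,i(\mu,\eta)\longrightarrow2s_\mu(e)+2s_\mu(e').
\]
Now use \eqref{eq:orthogonal}.
\end{proof}

Call a pair of distinct walls $(fW,gW)$, with $f,g\in\Gamma$, \emph{good} if the curve $gh^pf^{-1}$ is fixed for all large $|p|$. This does not depend on the choice of $f$ and $g$, and it is invariant under $\Gamma$.

\begin{lemma}\label{lem:good}
Let $\theta\in\Theta$.
\begin{enumerate}[(a)]
\item Let $Y_1<Y_2$ in $\cY$ and $Z_1<Z_2$ in $\cZ$. If the four pairs $(Y_j,Z_l)$ are good, then $w_\theta$ sums to zero over each of the sets of strands
\[
(Y_1,Y_2]\times[Z_1,Z_2)\qquad\text{and}\qquad[Y_1,Y_2)\times(Z_1,Z_2].
\]
\item If all pairs at some distance $k\ge2$ are good, then $w_\theta$ vanishes on them.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider four walls $Y_j=f_jW$ and $Z_l=g_lW$ such that a fifth wall separates $Y_1,Y_2$ from $Z_1,Z_2$. Suppose the four pairs $(Y_j,Z_l)$ are good, and let $\epsilon=\pm1$. Lemma \ref{lem:limits}(a) for $f_j^{-1}g_lh^{2\epsilon p}$, together with \eqref{eq:orthogonal}, gives $d_\theta(f_jh^{-\epsilon p}o,g_lh^{\epsilon p}o)\to0$. By Lemma \ref{lem:limits}(b),
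\begin{equation}\label{eq:box}
\theta\big((Y_1^{-\epsilon},Y_2^{-\epsilon})\times(Z_1^{\epsilon},Z_2^{\epsilon})\big)=0,
\end{equation}
where each interval of $\partial\HH$ is taken on its own side of the fifth wall. The two values of $\epsilon$ give (a).

For (b), let $(Y_1,Z_1)$ be at distance $k$, and let $Q,Q'$ be the first and last regions between them. Take a wall $Y_2$ of $Q$ tending to $Y_1^+$ and a wall $Z_2$ of $Q'$ tending to $Z_1^-$. All four pairs are at distance $k$. For $\epsilon=1$, the set in \eqref{eq:box} decreases to the set of geodesics crossing $Y_1$ and $Z_1$, up to a null set.
\end{proof}

\subsection{Curves with two simple arcs}
\begin{proposition}\label{prop:base}
Every strand whose two walls are ends of simple arcs is good. In genus two, this holds after possibly replacing $(A,B)$ by $(\iota_*A,\iota_*B)$.
\end{proposition}
\begin{proof}
Let $\gamma$ be a curve crossing $\eta$ twice whose arcs $a\subset\Sigma_+$ and $b\subset\Sigma_-$ are simple. Note that $\gamma$ itself need not be simple. Let $\mu$ be $A\gamma$ or $B\gamma$, and put $\theta=\mu-\gamma$.

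By Lemma \ref{lem:s}, $s_\mu(e)+s_\mu(b)=0$ for every simple arc $e\subset\Sigma_+$ with $i(e,a)=0$. Complete $a$ to a triangulation of $\Sigma_+$, that is, a maximal system of disjoint simple arcs. By \eqref{eq:s}, an arc of $\mu$ in $\Sigma_+$ crosses no edge, so it is an edge. Since $\Sigma_+$ has one boundary component, every edge can be flipped. An edge other than $a$ crosses its flip, which is disjoint from $a$. So $a$ is the only arc of $\mu$ in $\Sigma_+$, and similarly $b$ is the only one in $\Sigma_-$. Both have weight one.

List the ends of $b$ and $a$ in increasing order as $(Y_k)_{k\in\Z}$ and $(Z_l)_{l\in\Z}$. Then $h$ adds $2$ to both indices. Put $\theta_{k,l}=w_\theta(Y_k,Z_l)$. These numbers are absolutely summable modulo $h$.

Let $a'\ne a$ and $b'\ne b$ be simple arcs in $\Sigma_+$ and $\Sigma_-$, with ends $(Z'_j)$ and $(Y'_j)$ listed in the same way. For each $t\in\Z$ they can be joined into a simple closed curve with strands $(Y'_j,Z'_{j+t})$, $j\in\Z$. Put
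\[
x(k)=\max\{j:Y'_j<Y_k\},\qquad y(l)=\max\{j:Z'_j<Z_l\}.
\]
Exactly $|y(l)-x(k)-t|$ of these strands cross $(Y_k,Z_l)$. So \eqref{eq:intersection} and \eqref{eq:orthogonal} give $\sum\theta_{k,l}\,|y(l)-x(k)-t|=0$, where the sum is taken modulo $h$. The second difference in $t$ yields
\begin{equation}\label{eq:second}
\sum_{y(l)-x(k)=t}\theta_{k,l}=0\qquad\text{for all }t\in\Z,
\end{equation}
again summing modulo $h$.

The arc $b$ does not separate the one-holed torus $\Sigma_-$. So we can choose $b'$ disjoint from $b$ with ends alternating with those of $b$, and arrange that $x(k)=k$. If $a$ is non-separating, we can choose $a'$ in the same way, and \eqref{eq:second} becomes
\begin{equation}\label{eq:linked}
\theta_{k,l}+\theta_{k+1,l+1}=0\qquad\text{for all }k,l.
\end{equation}

\textbf{Case 1: the genus is at least three.}
Every component of $\Sigma_+\setminus a$ has positive genus. So we can choose $a'$ disjoint from $a$ with both endpoints on either one of the two intervals of $\eta\setminus\partial a$. For these two choices, \eqref{eq:second} gives
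\[
\theta_{k,l}+\theta_{k,l+1}=0
\]
for all even $l$ and for all odd $l$ respectively. Thus $|\theta_{k,l}|$ is independent of $l$, and summability forces $\theta_{k,l}=0$. By Lemma \ref{lem:recognition}, $\mu=\gamma$. In view of \eqref{eq:strands}, this proves the proposition.

\textbf{Case 2: the genus is two.}
The involution $\iota$ is an isometry of $X$. It preserves $\Sigma_\pm$ and each simple arc, and it rotates $\eta$ by half a turn. Let $h'$ be its lift which translates along $W$ with $h'^2=h$. Then $h'$ adds $1$ to the indices $k$ and $l$. Assign to $Y\in\cY$ and $Z\in\cZ$ the positions $u,v\in\R$ of the feet of their common perpendiculars with $W$, in units for which $h'$ adds $1$. These coordinates are strictly increasing. Call $v-u$ the \emph{twist} of the strand $(u,v)$.

Modulo $h$, the strands of $\gamma$ have the form
\[
\sigma_1=(u,v),\qquad\sigma_2=(u+1,\,v+1+2n),\qquad n\ge0,
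\]
with twists $t_1$ and $t_2=t_1+2n$. By \eqref{eq:strands}, all ends $u,v$ of simple arcs and all $n\ge0$ occur. Let $\mathcal B$ be the set of these curves with $n\ge2$. It suffices to show that they are fixed.

Let $\gamma\in\mathcal B$. The arc $a$ is non-separating, so \eqref{eq:linked} holds. Hence the strands of $\mu$ lie in the $h'$-orbits of $\sigma_1$ and $\sigma_2$, and $w_\mu(\sigma_j)+w_\mu(h'\sigma_j)=1$. The only strands in these orbits with first coordinate $u$ are $\sigma_1$ and $h'^{-1}\sigma_2$, and their weights add up to $w_\mu(b)=1$. So $w_\mu(\sigma_1)=w_\mu(\sigma_2)$. In other words, on strands we have
\[
w_\mu=\kappa\,w_\gamma+(1-\kappa)\,w_{\iota\gamma}
\]
for some $\kappa\in[0,1]$. Denote this number by $\kappa_A(\gamma)$ or $\kappa_B(\gamma)$, according to the choice of $\mu$.

Suppose that $\gamma,\delta\in\mathcal B$ have no common arc, and put $\kappa=\kappa_A(\gamma)$ and $\kappa'=\kappa_B(\delta)$. By \eqref{eq:intersection}, the equation $i(A\gamma,B\delta)=i(\gamma,\delta)$ reads
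\[
\big(\kappa(1-\kappa')+\kappa'(1-\kappa)\big)\big(i(\gamma,\delta)-i(\gamma,\iota\delta)\big)=0 .
\]
Therefore
\begin{equation}\label{eq:sign}
i(\gamma,\delta)\ne i(\gamma,\iota\delta)\quad\Longrightarrow\quad\kappa_A(\gamma)=\kappa_B(\delta)\in\{0,1\}.
\end{equation}

We now compute this difference. Denote the data of $\delta$ with primes. The number of $h$-translates of $\sigma_1'$ crossing $\sigma_1$ is
\[
\operatorname{sgn}(t_1-t_1')\Big(\Big\lfloor\frac{v-v'}2\Big\rfloor-\Big\lfloor\frac{u-u'}2\Big\rfloor\Big).
\]
Let $\ev(x)=\lfloor x/2\rfloor-\lfloor(x-1)/2\rfloor$, which is $1$ if $\lfloor x\rfloor$ is even and $0$ otherwise. Put $D=\ev(v-v')-\ev(u-u')$. Replacing $\sigma'_1$ by $h'\sigma'_1$ subtracts $\operatorname{sgn}(t_1-t'_1)D$ from the number above. For the pair $(\sigma_j,\sigma'_l)$ it subtracts $(-1)^{j+l}\operatorname{sgn}(t_j-t'_l)D$. Summing, we find
\begin{equation}\label{eq:iota}
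i(\gamma,\delta)-i(\gamma,\iota\delta)=-2D\qquad\text{if }t_1<t'_1<t_2<t'_2 .
\end{equation}

Let $\gamma,\gamma^*\in\mathcal B$ have different arcs in $\Sigma_-$, and suppose $(t_1,t_2)\subset(t_1^*,t_2^*)$. Choose an end $v'$ of a simple arc of $\Sigma_+$ which belongs to neither curve. The points $u,u+1,u^*,u^*+1$ cut $\R/2\Z$ into four open intervals. On these, the pair $(\ev(u-u'),\ev(u^*-u'))$ takes its four possible values as a function of $u'$. Each interval contains an end of a simple arc, since such ends are cyclically ordered like the rational directions of a flat torus. So we can choose an end $u'$ of a third simple arc for which $D\ne0$ for both $\gamma$ and $\gamma^*$. Changing $u'$ by an even integer, we arrange that $t_1'\in(t_1,t_2)$. Finally we take $n'$ so large that $t'_2>t_2^*$.

For the resulting $\delta\in\mathcal B$, \eqref{eq:sign} and \eqref{eq:iota} give
\[
\kappa_A(\gamma)=\kappa_B(\delta)=\kappa_A(\gamma^*)\in\{0,1\}.
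\]
Any two members of $\mathcal B$ can be compared in this way with a common $\gamma^*$. Hence $\kappa_A$ is constant. By symmetry so is $\kappa_B$, and the two constants are both $0$ or both $1$. Composing with $\iota_*$ if necessary, we make them $1$. By Lemma \ref{lem:recognition}, all members of $\mathcal B$ are then fixed.
\end{proof}

From now on we assume that this replacement has been made.

\subsection{Induction on arcs}
\begin{proposition}\label{prop:two}
Every pair of walls at distance two is good.
\end{proposition}
\begin{proof}
Fix triangulations of $\Sigma_+$ and $\Sigma_-$. For an arc $c$, let $|c|$ be its total intersection number with the edges. Define the \emph{rank} of $c$ to be $0$ if $c$ is simple, and $|c|$ otherwise. We use the same notation for the ends of $c$.

The lifted triangulation of $R_+$ has the walls of $R_+$ as its vertices, and its dual graph is a tree. Let $Z\in\cZ$ with $|Z|\ge1$. The last edge separating $W$ from $Z$ joins two walls $Z'<Z<Z''$, and $Z',Z,Z''$ span a triangle. Consequently
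\begin{equation}\label{eq:parents}
|Z'|,|Z''|<|Z|,\qquad |Z_1|>|Z|\ \text{ for all }Z_1\in(Z',Z'')\setminus\{Z\}.
\end{equation}
Any two intervals of the form $[Z',Z'')$ are nested or disjoint. By \eqref{eq:parents}, they are disjoint for distinct walls with the same value of $|Z|$. The analogous statements hold in $\cY$.

We prove by induction on $n$ that the strands whose walls have rank at most $n$ are good. The case $n=0$ is Proposition \ref{prop:base}. Let $n\ge1$. Let $\gamma$ cross $\eta$ twice, with arcs $a\subset\Sigma_+$ and $b\subset\Sigma_-$ of rank at most $n$. Let $\mu$ be $A\gamma$ or $B\gamma$, and put $\theta=\mu-\gamma$. By \eqref{eq:strands}, it is enough to show that $\mu=\gamma$.

Let $Z_1<Z_2$ have rank less than $n$. In Lemma \ref{lem:good}(a), let $Y_1$ and $Y_2$ be ends of simple arcs tending to $W^-$ and $W^+$. We find that $w_\theta(W,\cdot)$ sums to zero over $[Z_1,Z_2)$ and over $(Z_1,Z_2]$. So $w_\theta(W,Z_1)=w_\theta(W,Z_2)$. There are infinitely many simple arcs, and the weights are summable. Arguing likewise in $\cY$, we conclude that
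\begin{equation}\label{eq:lower}
w_\mu(c)=w_\gamma(c)\qquad\text{for every arc $c$ of rank less than $n$.}
\end{equation}

To each strand $(Y,Z)$ of $\gamma$ we attach a \emph{cell} $I\times J$ containing it. If $a$ has rank $n$, put $J=[Z',Z'')$. Otherwise put $J=[Z,Z^*)$, where $Z^*$ is the next end of $a$. If $b$ has rank $n$, put $I=(Y',Y'']$. Otherwise put $I=(Y^*,Y]$, where $Y^*$ is the previous end of $b$.

Distinct strands of $\gamma$ use distinct ends of $a$, so their cells are disjoint. The endpoints of $I$ and $J$ have rank less than $n$. By Lemma \ref{lem:good}(a), each cell has $\mu$-weight one. There are two cells modulo $h$, and $i(\mu,\eta)=2$. Hence every strand $(Y_1,Z_1)$ of $\mu$ lies in the cell of a strand $(Y,Z)$ of $\gamma$.

We claim that $|Z_1|\ge|a|$, with equality only if $Z_1=Z$. If $a$ has rank less than $n$, then by \eqref{eq:lower} and \eqref{eq:s} it is the only arc of $\mu$ in $\Sigma_+$, so $Z_1=Z$. If $a$ has rank $n$, then \eqref{eq:lower} excludes $Z_1=Z'$, and the claim follows from \eqref{eq:parents}. In the same way $|Y_1|\ge|b|$, with equality only if $Y_1=Y$.

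Summing over the edges $e$ of $\Sigma_+$ and $e'$ of $\Sigma_-$, we deduce from \eqref{eq:s} that
\[
\sum_es_\theta(e)=\sum_{c\subset\Sigma_+}w_\mu(c)\big(|c|-|a|\big)\ge0,\qquad
\sum_{e'}s_\theta(e')=\sum_{c\subset\Sigma_-}w_\mu(c)\big(|c|-|b|\big)\ge0 .
\]
By Lemma \ref{lem:s}, summed over all pairs $(e,e')$, a positive combination of these two numbers is zero. So both vanish, and always $(Y_1,Z_1)=(Y,Z)$. Thus $\mu$ and $\gamma$ give the same weight to every strand. Lemma \ref{lem:recognition} gives $\mu=\gamma$.
\end{proof}

\subsection{Induction on crossings}
\begin{proposition}\label{prop:odd}
Every pair of walls at odd distance $k\ge3$ is good.
\end{proposition}
\begin{proof}
Put $n=k-1$, and let $(fW,W_1,\dots,W_n,gW)$ be a chain of length $k$. Its first and last regions have the same type, so $\delta=gh^pf^{-1}$ maps the first to the last. As $p\to\pm\infty$, the wall $\delta W_1$ shrinks to an endpoint of $gW$. Take $|p|$ so large that the hyperbolic distance from $W_n$ to $\delta W_1$ exceeds that from $W_j$ to $W_{j+1}$ for all $1\le j<n$.

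The rule $W_{j+n}=\delta W_j$ then defines a bi-infinite chain. It consists of the walls crossed by the axis of $\delta$. Call $\{W_{jn},W_{jn+1}\}$, for $j\in\Z$, its \emph{long pairs}. If $x\in\Gamma$ maps a long pair to a pair of consecutive walls of this chain, the image is a long pair. By \eqref{eq:free}, $x$ is then a power of $\delta$. In particular, $\delta$ is primitive.

We show by induction on $k$ that $\delta$ is fixed. If $k=3$, then $\delta$ crosses $\eta$ twice. It is fixed by Proposition \ref{prop:two}, Lemma \ref{lem:good}(b) and Lemma \ref{lem:recognition}.

Let $k\ge5$. By induction and Lemma \ref{lem:good}(b), $w_\theta$ vanishes at distance $n-1$ for all $\theta\in\Theta$. By Lemma \ref{lem:recognition}, it is enough to prove the following: if $x\in\Gamma$ maps a subchain $C$ of $(W_j)$ of length $n-2$ onto a subchain $C'$, then $x\in\langle\delta\rangle$.

This is known if $C$ or $C'$ contains a long pair. Otherwise, after multiplying $x$ by powers of $\delta$, each of $C$ and $C'$ is $(W_1,\dots,W_{n-1})$ or $(W_2,\dots,W_n)$. If $C=C'$, then $x=1$ by \eqref{eq:free}. If $C\neq C'$ and $x$ preserves the order, it shifts the indices by one and so changes the type of a region. If $C\ne C'$ and $x$ reverses the order, it exchanges $W_{n/2}$ and $W_{n/2+1}$, contrary to \eqref{eq:free}. So $C\ne C'$ is impossible.
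\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $\gamma$ be a primitive closed geodesic with $i(\gamma,\eta)=n>0$. The number $n$ is even. Suppose two lifts of $\gamma$ cross a common chain $(W_0,\dots,W_{n+2})$. Suitable generators of their stabilizers both map $(W_0,W_1)$ to $(W_n,W_{n+1})$. These generators are equal by \eqref{eq:free}, and so are the lifts.

By Proposition \ref{prop:odd} and Lemma \ref{lem:good}(b), $w_\theta$ vanishes at distance $n+3$ for all $\theta\in\Theta$. Lemma \ref{lem:recognition} shows that $\gamma$ is fixed. Hence $i(A\mu,\gamma)=i(B\mu,\gamma)=i(\mu,\gamma)$ for every $\mu\in\Cur$. The curves crossing $\eta$ are dense in $\PC$, so Theorem \ref{thm:otal} gives $A\mu=B\mu=\mu$.
\end{proof}

\section{Flats of the extended Thurston metric}\label{sec:flats}

For $\mu,\nu\in V$, write $\mu\preceq\nu$ if $i(\mu,\lambda)\le i(\nu,\lambda)$ for all $\lambda\in\Cur$. It suffices to test this on closed geodesics. In the next two lemmas, $\gamma$ is a primitive closed geodesic of length $\ell$, and $\mathcal E$ is the set of its lifts. We write $N_r(E)$ for the closed $r$-neighbourhood of $E\in\mathcal E$.

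A signed current $\nu$ is \emph{$(c,K)$-controlled} if $i(\nu,\gamma)=\ell$ and
\begin{align}
d_\nu(\sigma)&\ge c|\sigma|-K&&\text{for every geodesic segment }\sigma,\label{eq:c1}\\
d_\nu(\sigma)&\ge|\sigma|-K&&\text{if }\sigma\subset N_1(E)\text{ for some }E\in\mathcal E.\label{eq:c2}
\end{align}

\begin{lemma}\label{lem:control}
Let $\mathcal K$ be a compact set of filling currents on which $i(\cdot,\gamma)=\ell$. There are $c,K>0$ with the following property. For each non-atomic $\mu\in\mathcal K$ and each $r\in\R$, the signed current $\mu+r(\xi-\mu)$ is $(c,K)$-controlled for all $\xi\in\Cur$ close enough to $\mu$ with $i(\xi,\gamma)=\ell$.
\end{lemma}
\begin{proof}
There is $R$ such that $d_\mu(\sigma)$ is bounded away from zero for $\mu\in\mathcal K$ and $|\sigma|=R$. Otherwise we could pass to a limit and find $\mu\in\mathcal K$ and a complete geodesic crossed by no leaf of $\mu$. The closure of its $\Gamma$-orbit would carry a nonzero current in $\mu^\perp$, which is impossible. By additivity, \eqref{eq:c1} holds on $\mathcal K$ with uniform constants.

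Next, $d_\mu$ is bounded on segments of length at most one, uniformly on $\mathcal K$. If $\sigma\subset N_1(E)$, its projection $\sigma'$ to $E$ satisfies $|\sigma'|\ge|\sigma|-2$ and $d_\mu(\sigma')\ge|\sigma'|-\ell$. This gives \eqref{eq:c2} on $\mathcal K$. So we can choose $c,K$ such that all members of $\mathcal K$ are $(2c,K-1)$-controlled.

Now let $\mu$ be non-atomic, and put $\theta=\xi-\mu$. By Lemma \ref{lem:continuity} and additivity, $\sup_\sigma|d_\theta(\sigma)|/(|\sigma|+1)\to0$ as $\xi\to\mu$. It remains to show that $d_\theta(\sigma)\to0$ uniformly over all $\sigma\subset N_1(E)$.

Given $\varepsilon>0$, choose $\rho\in(0,1)$ such that $d_\mu<\varepsilon$ on segments of length at most $\rho$. Choose $T\ge1$ such that any segment in $N_1(E)$ lies in $N_\rho(E)$ once a piece of length $T$ is removed from each end. For $\xi$ near $\mu$, we have $|d_\theta|<\varepsilon$ on segments of length at most $2T+\ell$. For a longer segment $\sigma\subset N_1(E)$, the two end pieces contribute at most $2\varepsilon$ to $|d_\theta(\sigma)|$. Replacing the middle piece by its projection to $E$ changes $d_\theta$ by at most $6\varepsilon$. Along $E$, full periods contribute nothing because $i(\theta,\gamma)=0$, and the remainder contributes at most $\varepsilon$. Hence $|d_\theta(\sigma)|\le9\varepsilon$.
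\end{proof}

\begin{lemma}\label{lem:peak}
Let $c,K>0$, and let $\gamma'\ne\gamma$ be a primitive closed geodesic. There is a non-atomic current $L$ such that $z=L-L_X$ satisfies $z\succeq0$, $i(z,\gamma')=0$, $i(z,\gamma)>0$ and
\[
\frac{\ell}{i(z,\gamma)}\,z\preceq\nu\qquad\text{for every $(c,K)$-controlled }\nu .
\]
\end{lemma}
\begin{proof}
We enlarge the metric of $X$ in a very thin strip along a short piece of $\gamma$. Choose $p\in\gamma$ and $r_0\in(0,1)$ such that the disc of radius $3r_0$ about $p$ is embedded, misses $\gamma'$, and meets $\gamma$ in a single diameter. Let $\psi\ge0$ be a smooth function of arc length on $\gamma$, with integral $\ell$, supported in the subarc of length $2r_0$ centred at $p$. Let $\chi:\R\to[0,1]$ be smooth, even, supported in $(-1,1)$, and equal to $1$ near $0$.

For $0<\rho<r_0$ and $E\in\mathcal E$, put $u_E=\psi(s)\chi(r/\rho)$ in Fermi coordinates $(s,r)$ along $E$. The sum $u=\sum_Eu_E$ descends to $X$ and vanishes near $\gamma'$. By the choice of $r_0$, we have $u=u_E$ on $N_{r_0}(E)$. We claim that if $\rho$ is small enough, then
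\begin{equation}\label{eq:claim}
\int_\delta u\le i(\nu,\delta)
\end{equation}
for every closed geodesic $\delta$ of $X$ and every $(c,K)$-controlled $\nu$.

Let $M=\max\psi$. Choose $\Delta$ larger than the diameter of $N_1(E)\cap N_1(E')$ for all $E\ne E'$. Choose $N$ such that any segment $\sigma$ meets at most $N(|\sigma|+1)$ of the sets $N_1(E)$. Put
\[
\varepsilon=\frac c{2MN},\qquad T=K+c+\ell+M,
\]
and take $\rho$ so small that $e^{T+\Delta}\coth\varepsilon\,\sinh\rho\le\sinh r_0$.

Equality holds in \eqref{eq:claim} for the powers of $\gamma$. Let $\delta$ be any other closed geodesic, and let $\tilde\delta$ be a lift. Call $E$ \emph{deep} if $\tau_E=\tilde\delta\cap N_\rho(E)$ has length greater than $2\varepsilon$. For deep $E$, let $\sigma_E$ be the $T$-neighbourhood of $\tau_E$ in $\tilde\delta$.

In an arc length parameter $t$ centred at the midpoint of $\tau_E$, the function $\sinh\operatorname{dist}(\tilde\delta(t),E)$ is a multiple of $\cosh t$ or of $|\sinh t|$. Starting from $|t|\ge\varepsilon$, it grows by a factor of at most $e^{T+\Delta}\coth\varepsilon$ in time $T+\Delta$. Thus the $\Delta$-neighbourhood of $\sigma_E$ in $\tilde\delta$ lies in $N_{r_0}(E)$. By the choice of $\Delta$, the segments $\sigma_E$ are pairwise disjoint.

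Along $\tau_E$, the coordinate $s$ is monotone with $|\dot s|\le1$, and its total variation is at least $|\tau_E|-2$. Hence
\[
\int_{\sigma_E}u\le\int_{\tau_E}\psi(s)|\dot s|\,dt+M\int_{\tau_E}(1-|\dot s|)\,dt\le|\tau_E|+\ell+2M .
\]
Together with \eqref{eq:c2}, this gives
\begin{equation}\label{eq:deep}
d_\nu(\sigma_E)-\int_{\sigma_E}u\ \ge\ 2T-K-\ell-2M\ \ge\ K+c .
\end{equation}
Now let $\sigma\subset\tilde\delta$ be a segment missing the interiors of all the $\sigma_E$. Only non-deep lifts contribute to $\int_\sigma u$, and each contributes at most $2\varepsilon M$. So $\int_\sigma u\le c(|\sigma|+1)$, and \eqref{eq:c1} gives
\begin{equation}\label{eq:gap}
d_\nu(\sigma)-\int_\sigma u\ \ge\ -K-c .
\end{equation}
If there is a deep lift, one period of $\tilde\delta$ consists of some segments $\sigma_E$ and equally many gaps. Adding \eqref{eq:deep} and \eqref{eq:gap} then proves \eqref{eq:claim}. If there is none, apply \eqref{eq:gap} to $n$ periods and let $n\to\infty$.

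For small $t>0$, multiplying the length element of $X$ by $1+tu$ gives a negatively curved metric. Let $L$ be its Liouville current. Comparing lengths, we get
\[
0\le i(z,\delta)\le t\int_\delta u
\]
for every closed geodesic $\delta$ of $X$. In particular $z\succeq0$ and $i(z,\gamma')=0$. The normal derivative of $u$ vanishes along $\gamma$. So $\gamma$ remains a geodesic, and $i(z,\gamma)=t\ell$. By \eqref{eq:claim}, $z/t\preceq\nu$.
\end{proof}

For nonzero currents $\lambda_1,\lambda_2$, define a function on $\PCf$ by
\[
F_{\lambda_1,\lambda_2}(\xi)=\log\frac{i(\xi,\lambda_1)}{i(\xi,\lambda_2)} .
\]
By \eqref{eq:dsym}, $\dsym(x,y)$ is the maximum of $F_{\lambda_1,\lambda_2}(y)-F_{\lambda_1,\lambda_2}(x)$ over all $\lambda_1,\lambda_2$. The next proposition says that each pair of closed geodesics realizes this maximum on open sets. These sets take the place of the facets in \cite{Pan}.

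\begin{proposition}\label{prop:flat}
Let $U\subset\PCf$ be open, convex and relatively compact. Let $\gamma_1\ne\gamma_2$ be primitive closed geodesics, and put $F=F_{\gamma_1,\gamma_2}$. There is a dense convex set $\mathcal D\subset U$ with the following property. For each $\mu\in\mathcal D$ there are $x,y\in U$ such that, for all $\xi$ in a neighbourhood of $\mu$,
\[
\dsym(x,\xi)=F(\xi)-F(x),\qquad\dsym(\xi,y)=F(y)-F(\xi).
\]
\end{proposition}
\begin{proof}
For $j=1,2$, apply Lemma \ref{lem:control} to $\gamma_j$ and the suitably normalized closure of $U$. Then apply Lemma \ref{lem:peak} with the other curve as $\gamma'$. We obtain $z_j=L_j-L_X$. Let $\mathcal D$ be the set of non-atomic $\mu\in U$ such that $\mu\ge\varepsilon(L_1+L_2)$ as measures, for some $\varepsilon>0$. It is convex, and it is dense by Lemma \ref{lem:nonatomic}. For $\mu\in\mathcal D$ and small $t>0$, the measures
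\[
x=\mu-t(z_1-z_2),\qquad y=\mu+t(z_1-z_2)
\]
are positive and lie in $\widehat U$.

Let $\ell$ be the length of $\gamma_1$. Rescale $\mu,x,y$ by a common factor so that $i(\mu,\gamma_1)=\ell$, and normalize $\xi$ by $i(\xi,\gamma_1)=\ell$. Put $\hat z=\ell z_1/i(z_1,\gamma_1)$. Since $z_2\succeq0$ and $i(z_2,\gamma_1)=0$, there is $s\in(0,1)$ such that
\[
y\preceq\mu+s\hat z,\qquad x\succeq\mu-s\hat z,
\]
with equality on $\gamma_1$. If $\xi$ is close to $\mu$, the two lemmas give $\hat z\preceq\mu+(1\pm s^{-1})(\xi-\mu)$ for both signs. Substituting, we get
\[
y\preceq(1+s)\xi,\qquad(1-s)\xi\preceq x,
\]
again with equality on $\gamma_1$. So $\gamma_1$ maximizes both $i(y,\cdot)/i(\xi,\cdot)$ and $i(\xi,\cdot)/i(x,\cdot)$. Exchanging the indices exchanges $x$ and $y$. Hence $\gamma_2$ minimizes both ratios.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $U\subset\PCf(S)$ be nonempty, open, convex and relatively compact. Let $\Phi$ be an isometry for $\dsym$ from $U$ onto an open set $U'\subset\PCf(S')$. Then there are surjective maps $A,B:\Cur(S)\to\Cur(S')$ satisfying \eqref{eq:pair} such that $A$ induces $\Phi$ on $U$.
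\end{proposition}
\begin{proof}
\textbf{Step 1: ratios of lengths.}
Let $\gamma_1,\gamma_2,F,\mu,x,y$ be as in Proposition \ref{prop:flat}. The triangle inequality and \eqref{eq:dsym} give $\dsym(x,y)=F(y)-F(x)$. Choose $\lambda_1,\lambda_2\in\Cur(S')$ such that $F'=F_{\lambda_1,\lambda_2}$ satisfies $F'(\Phi y)-F'(\Phi x)=\dsym(\Phi x,\Phi y)$. For $\xi$ near $\mu$, we have
\[
F'(\Phi\xi)-F'(\Phi x)\le F(\xi)-F(x),\qquad F'(\Phi y)-F'(\Phi\xi)\le F(y)-F(\xi).
\]
The sum of these inequalities is an equality, so both are equalities. After rescaling $\lambda_1$, we get $F=F'\circ\Phi$ near $\mu$.

By Lemma \ref{lem:identity}, this determines $\lambda_1/\lambda_2$ in the field of fractions of $\mathrm{Sym}\,V(S')$. So this fraction is a locally constant function of $\mu\in\mathcal D$. Since $\mathcal D$ is connected and dense,
\begin{equation}\label{eq:ratio}
\frac{i(\xi,\gamma_1)}{i(\xi,\gamma_2)}=\frac{i(\Phi\xi,\lambda_1)}{i(\Phi\xi,\lambda_2)}\qquad\text{for all }\xi\in U .
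\end{equation}
The left side is not constant, again by Lemma \ref{lem:identity}. So $\lambda_1$ and $\lambda_2$ are not proportional.

\textbf{Step 2: a common denominator.}
Fix a primitive closed geodesic $\gamma_0$. For every other primitive closed geodesic $\gamma$, let $p_\gamma/q_\gamma$ be the fraction which \eqref{eq:ratio} attaches to $(\gamma,\gamma_0)$. For $\gamma\ne\delta$, the fraction $p_\gamma q_\delta/(q_\gamma p_\delta)$ is the one attached to $(\gamma,\delta)$, so it is a quotient of two currents. By unique factorization, $p_\gamma$ is proportional to $p_\delta$ or $q_\gamma$ is proportional to $q_\delta$. If two equivalence relations together relate every pair, then one of them alone does. So after rescaling, either all the $p_\gamma$ are equal or all the $q_\gamma$ are equal.

Suppose that all $p_\gamma$ equal $p$, and put $q_{\gamma_0}=p$. For $\xi\in\widehat U$, choose the representative $\xi'$ of $\Phi[\xi]$ with $i(\xi',p)=1/i(\xi,\gamma_0)$. Then $i(\xi',q_\gamma)=1/i(\xi,\gamma)$ for all $\gamma$. Fix $\gamma\neq\gamma_0$, and write $\gamma+\gamma_0=\lim c_n\delta_n$ with $\delta_n$ primitive closed geodesics. Since $\xi'$ is filling, a subsequence of $q_{\delta_n}/c_n$ converges to a current $q$. By additivity of $i(\xi,\cdot)$,
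\[
\frac1{i(\xi',q)}=\frac1{i(\xi',q_\gamma)}+\frac1{i(\xi',p)} .
\]
This identity is homogeneous in $\xi'$, so it holds on $\widehat{U'}$. By Lemma \ref{lem:identity}, $p\,q_\gamma=q\,(p+q_\gamma)$ in $\mathrm{Sym}\,V(S')$. This contradicts unique factorization, because $p$ and $q_\gamma$ are not proportional.

Hence all $q_\gamma$ equal one current, which we call $p_{\gamma_0}$. Lift $\Phi$ to the homogeneous bijection $\widehat\Phi:\widehat U\to\widehat{U'}$ with $i(\widehat\Phi\xi,p_{\gamma_0})=i(\xi,\gamma_0)$. Then $i(\widehat\Phi\xi,p_\gamma)=i(\xi,\gamma)$ for all $\gamma$. Taking limits as above, we find for every $\lambda\in\Cur(S)$ a current $B\lambda\in\Cur(S')$ with
\begin{equation}\label{eq:B}
i(\widehat\Phi\xi,B\lambda)=i(\xi,\lambda)\qquad\text{for all }\xi\in\widehat U .
\end{equation}

\textbf{Step 3: extension to the whole cone.}
Choose distinct primitive closed geodesics $\gamma_1,\gamma_2\in\widehat U$. Given $\mu'\in\Cur(S')$, take $t>0$ so small that $\xi_j=\widehat\Phi^{-1}(\widehat\Phi\gamma_j+t\mu')$ is defined for $j=1,2$. By \eqref{eq:B}, $i(\xi_j-\gamma_j,\lambda)=t\,i(\mu',B\lambda)$ for all $\lambda$. So $\xi_1-\gamma_1=\xi_2-\gamma_2$ by Theorem \ref{thm:otal}. The negative part of this signed measure is dominated by both $\gamma_1$ and $\gamma_2$, and therefore vanishes. Putting $C\mu'=(\xi_1-\gamma_1)/t$, we obtain a map $C:\Cur(S')\to\Cur(S)$ with
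\begin{equation}\label{eq:adjoint}
i(C\mu',\lambda)=i(\mu',B\lambda).
\end{equation}
By Theorem \ref{thm:otal}, $C$ is linear and extends $\widehat\Phi^{-1}$.

Apply the same steps to $\Phi^{-1}$ on a small convex open subset of $U'$. This gives a linear map $C':\Cur(S)\to\Cur(S')$ which induces $\Phi$ on an open set, and a map $B'$ with $i(C'\mu,\lambda')=i(\mu,B'\lambda')$. By Lemma \ref{lem:scalar}, $CC'$ and $C'C$ are positive scalars. So $C$ is bijective. Moreover $i(\mu',BB'\lambda')=i(C'C\mu',\lambda')$, so $BB'$ is a positive scalar and $B$ is surjective. Put $A=C^{-1}$. Then \eqref{eq:adjoint} is \eqref{eq:pair}.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Let $\phi$ and $c$ be given by Proposition \ref{prop:simple}. The pair $(c^{-1}\phi_*^{-1}A,\ c\,\phi_*^{-1}B)$ satisfies \eqref{eq:pair} and fixes every simple closed curve. By Theorem \ref{thm:kernel}, the conclusion holds for $\phi$ or, in genus two, for $\phi\circ\iota$.
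\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Apply Theorem \ref{thm:pair} with $A=B$. Then $c=1$, so $A$ is induced by a mapping class.

It remains to see that the action is faithful, and we show this on $\PC(S)$. By Theorem \ref{thm:ivanov}, only the hyperelliptic involution in genus two could act trivially. In the proof of Proposition \ref{prop:base} we found curves with $i(\gamma,\delta)\ne i(\gamma,\iota\delta)$. So $\delta$ and $\iota\delta$ are distinct primitive closed geodesics, and $\iota$ acts nontrivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By \eqref{eq:sum}, an isometry for $\dth$ is an isometry for $\dsym$. So let $\Phi:U\to U'$ be a surjective isometry for $\dsym$. It is a homeomorphism. Every point of $U$ has an open, convex, relatively compact neighbourhood in $U$. By Proposition \ref{prop:linear} and Theorem \ref{thm:pair}, $\Phi$ is induced on this neighbourhood by a homeomorphism $S\to S'$. By Lemma \ref{lem:scalar}, two homeomorphisms which induce the same map on a nonempty open subset of $\PC(S)$ do so everywhere. Since $U$ is connected, a single homeomorphism induces $\Phi$.
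\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The space $\PCf(S)$ is convex, hence connected. So Theorem \ref{thm:local} gives surjectivity. A mapping class acting trivially on $\PCf(S)$ acts trivially on $\PC(S)$ by Lemma \ref{lem:scalar}. It is then trivial by the proof of Theorem \ref{thm:aut}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
Restrict the isometry to a nonempty convex open set and apply Theorem \ref{thm:local}.
\end{proof}

\end{document}
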